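\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Int}{int}

\title[Non-parted actions on 4-dimensional handlebodies]{\textbf{NON-PARTED GROUP ACTIONS ON 4-DIMENSIONAL HANDLEBODIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{Abstract.} We prove that every nontrivial finite group acts smoothly on some 4-dimensional 1-handlebody without preserving any ball-system, which settles a problem left open by Meier and Scott. Moreover, any orientation-preserving finite group action on $\natural^b S^1\times B^3$ or $\#^b S^1\times S^3$ in which a nontrivial element fixes a surface can be altered, in infinitely many ways, so that no essential 3-ball or 3-sphere is equivariant.

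\section{Introduction}

\noindent This paper concerns the 4-dimensional analogues of the equivariant loop and sphere theorems.

\begin{defn}
Let a finite group $G$ act on a compact 4-manifold $M$, and let $\Delta\subset M$ be a neatly embedded 3-ball or 3-sphere. We call $\Delta$ \textit{equivariant} if each translate $g\Delta$ is equal to or disjoint from $\Delta$. We call it \textit{essential} unless it separates $M$ with one side simply connected.

A \textit{ball-system} for the 1-handlebody $\natural^b S^1\times B^3$ is a disjoint union of neatly embedded 3-balls which cut it into 4-balls. Following \cite{MS1}, an action on a 1-handlebody is \textit{parted} if it preserves a ball-system. It is \textit{linearly parted} if the system can be chosen so that each of the 3-balls and 4-balls is acted on linearly by its stabilizer.
\end{defn}

\noindent By the equivariant loop theorem of Meeks--Yau \cite{MY}, a finite group acting on a 3-dimensional handlebody always preserves a disk-system. The theory of such actions rests on this fact \cite{MMZ}, and the equivariant sphere theorem \cite{MSY} plays the same role for $\#^b S^1\times S^2$. One dimension up, Meier and Scott \cite{MS1} proved that every finite group action on $\#^b S^1\times S^2$ extends to a linearly parted action on $\natural^b S^1\times B^3$, uniquely up to equivariant diffeomorphism. They observed that not every action on a 1-handlebody is \textit{linearly} parted, and left open whether every action is parted. We show that the answer is no, and that there need not be even one essential equivariant ball.

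\begin{theorem}\label{main}
Let $M$ be $\natural^b S^1\times B^3$ or $\#^b S^1\times S^3$, with $b\geq 1$. Let $\rho$ be an action of a finite group $G$ on $M$ such that the fixed set of some element has a 2-dimensional component. Then there are infinitely many pairwise inequivalent actions of $G$ on $M$ which agree with $\rho$ near $\partial M$, and for which no essential 3-ball or 3-sphere is equivariant.
\end{theorem}

\noindent For $b\geq 1$ every ball-system contains a nonseparating ball, so none of these actions on $\natural^b S^1\times B^3$ is parted. The simplest case is $\Z/2$ rotating the second factor of $S^1\times B^3$. Our next result shows that every nontrivial finite group occurs, and that partedness cannot be tested on proper subgroups.

\begin{theorem}\label{brunnian}
Every nontrivial finite group $G$ has an action on a 4-dimensional 1-handlebody with the following property. If a subgroup $K\leq G$ contains every element of prime order in $G$, then the action of $K$ is not parted. Otherwise it is linearly parted.
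\end{theorem}

\noindent For example, a finite simple group has a non-parted action all of whose proper subgroups are linearly parted. The same phenomenon occurs inside the standard rotations of $S^4$.

\begin{theorem}\label{unlink}
Let $T$ be a rotation of $S^4$ of order $n\geq 2$ about a great 2-sphere, and let $b\geq 1$. There is an unlink $L$ of $b$ unknotted 2-spheres, each invariant under $T$, whose exterior contains no essential equivariant 3-ball or 3-sphere. In particular, for $b=1$ the unknot $L$ bounds no invariant 3-ball, and for $b=2$ no 3-sphere separating the components of $L$ is equivariant.
\end{theorem}

\begin{remark}
Linearly parted actions are the building blocks of equivariant trisections \cite{MS2}. Together with the extension theorem of \cite{MS1}, Theorem \ref{main} shows that every non-free orientation-preserving action on $\#^b S^1\times S^2$, $b\geq 1$, has infinitely many non-parted extensions. Our method says nothing about actions which are free on the boundary.

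The closest earlier examples we know are of two kinds. Giffen \cite{Gi}, Gordon \cite{Go} and Sumners \cite{Su} constructed cyclic actions on $S^4$ with knotted fixed set. These give nonlinear actions on $B^4$, but inserting one into a 4-ball of a parted action leaves it parted. In the topological category, Jahren--Kwasik \cite{JK} and Brookman--Davis--Khan \cite{BDK} found manifolds homotopy equivalent to $\R P^4\#\R P^4$ which do not split accordingly. These come from surgery theory and correspond to free, orientation-reversing involutions.
\end{remark}

\noindent Our actions are built by a version of Sumners' construction \cite{Su}, in which one equivariantly adds 1- and 2-handles that cancel once the action is forgotten. We attach the 2-handles along iterated commutators, as in Milnor's Brunnian links \cite{Mi}. We then rule out equivariant hypersurfaces using the Newton polytope of an Alexander polynomial, in the spirit of McMullen \cite{Mc}.

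Here is the construction. Let $G$ act on $M$, and let $U\subset \Int M$ be a connected invariant open set on which $G$ acts freely. Fix an integer $m\geq 1$ and a list $\mathbf h=(h_1,\dots,h_s)$ of loops in $U$ with a common basepoint. Choose $m$ small 4-balls in $U$ whose $m|G|$ translates are disjoint and miss these loops. Equivariantly replace each translate by a punctured $S^1\times S^3$. For any set $V\supset U$, write $V'$ for the result of making this replacement in $V$. For $1\leq i\leq m$, let $a_i$ be a circle $S^1\times pt$ in the summand replacing the $i$th ball, joined to the basepoint by a path in $U$ that runs outside the balls until it reaches that summand. Let $\gamma_i\subset U'$ be a loop representing
\[
a_i^{-1}\,[h_1,[h_2,\dots,[h_s,a_i]\dots]].
\]
By general position in $U'/G$, we may assume that the $m|G|$ loops $g\gamma_i$ are embedded and disjoint. Frame each $\gamma_i$ arbitrarily, translate the framings by $G$, and do surgery on $M'$ along all the $g\gamma_i$. We denote the resulting $G$-manifold by $M(\mathbf h,m)$. It coincides with $M$ outside a compact subset of $U$.

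\medskip
\noindent \textbf{Conventions.} Manifolds, maps and actions are smooth. Our 4-manifolds are connected and oriented, and actions are effective and orientation-preserving. Two actions of $G$ are \textit{equivalent} if they differ by a diffeomorphism and an automorphism of $G$. The \textit{singular set} of an action is the set of points with nontrivial stabilizer; it is a finite union of submanifolds of codimension at least 2. We write $[x,y]=xyx^{-1}y^{-1}$. For Smith theory and invariant tubular neighborhoods we refer to \cite{Br}.

\section{Proof of Theorem \ref{main}}

\noindent We begin with a criterion for the construction to be invisible to a subgroup.

\begin{lemma}\label{cancel}
Let $K\leq G$, and let $V$ be a $K$-invariant open set with $U\subset V\subset \Int M$ on which $K$ acts freely. Suppose that for each $g\in G$, at least one of the loops $gh_1,\dots,gh_s$ is null-homotopic in $V$. Then there is a $K$-equivariant diffeomorphism $M\to M(\mathbf h,m)$ which is the identity outside a compact subset of $V$.
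\end{lemma}

\begin{proof}
An iterated commutator is trivial as soon as one entry is trivial. So each $g\gamma_i$ is freely homotopic in $V'$ to the core circle $ga_i^{-1}$ of the corresponding summand. The group $K$ permutes the loops $g\gamma_i$ freely. Choose one from each orbit, and project these loops and their homotopies to the 4-manifold $V'/K$. By general position, homotopic links of circles in a 4-manifold are related by a compactly supported ambient isotopy. Lifting this isotopy gives a $K$-equivariant diffeomorphism of $M'$, compactly supported in $V'$, which carries $\bigcup g\gamma_i$ to the union of the core circles.

Surgery on $S^1\times pt\subset S^1\times S^3$ gives $S^4$ for either framing, because the twist relating the two framings extends over the complementary $S^1\times B^3$. By the disk theorem, surgery on its core therefore turns each punctured $S^1\times S^3$ back into a 4-ball, rel a collar of the boundary. Choose such an identification for one summand in each $K$-orbit, and extend equivariantly.
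\end{proof}

\noindent Let $F$ be a neat surface in a 4-manifold, and let $\mathcal B$ be a finite disjoint union of neat 3-balls and 3-spheres. We say that $\mathcal B$ \textit{meets $F$ simply} if it is transverse to $F$, each ball meets $F$ in one arc or not at all, and each sphere meets $F$ in one circle or not at all.

\begin{lemma}\label{position}
Let a finite group $K$ act on a compact 4-manifold, let $\Delta$ be an equivariant 3-ball or 3-sphere, and let $\mathcal B$ be the frontier of an invariant tubular neighborhood of the orbit of $\Delta$. Then $\mathcal B$ meets $F$ simply in each of the following cases.
\begin{enumerate}
\item $K$ has prime order, and $F$ is the union of the 2-dimensional components of its fixed set.
\item $\Delta$ is a ball, every point stabilizer is cyclic, and the singular set is a neat surface $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be a component of $\mathcal B$; it is a copy of $\Delta$. Its stabilizer $K_D$ preserves the tubular neighborhood, hence each side of $D$. So $K_D$ acts on $D$ effectively and preserving orientation. If $g\neq 1$ fixes a point $x\in D$, then $g\in K_D$, and $g$ acts at $x$ by a nontrivial rotation of $T_xD$ and trivially on the normal line. Thus the fixed set of $g$ near $x$ is a surface transverse to $D$. In both cases, it follows that $F$ is transverse to $D$ and that the 1-manifold $D\cap F$ is the singular set of the action of $K_D$ on $D$.

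By Smith theory, the fixed set in $D$ of a prime order subgroup of $K_D$ is a single arc if $D$ is a ball. It is a single circle or empty if $D$ is a sphere. This proves case (1).

In case (2), the action on $\partial D$ identifies $K_D$ with a finite subgroup of $SO(3)$. If $K_D$ is not cyclic, it contains a dihedral group of order $2p$ for some prime $p$, possibly $p=2$. This group acts on the arc fixed by its normal subgroup $\Z/p$, and so fixes a point of that arc, contrary to hypothesis. Hence $K_D$ is cyclic, and $\partial D$ contains at most two singular points. Since $D\cap F$ is a neat 1-manifold which is a union of neat arcs, it is one arc or empty.
\end{proof}

\noindent The following proposition is the main step.

\begin{prop}\label{key}
Suppose that $M$ is compact, $\pi_1M$ is free of rank $b\geq 1$, and $H^2(M;\Z/2)=0$. Let $F\subset M\setminus U$ be a compact neat surface, and let
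\[
\mathbf h=(\mu_1,\dots,\mu_r,\tau_1,\dots,\tau_b),\qquad r\geq 1,
\]
where each $\mu_i$ is a based meridian of $F$ and the $\tau_j$ represent a basis of $H_1(M)$. Put $N=M(\mathbf h,m)$.
\begin{enumerate}
\item There is a diffeomorphism $M\to N$ which is the identity near the boundary.
\item The group $\pi_1(N\setminus F)$ cannot be generated by fewer than $m$ elements.
\item Let $\Delta\subset N$ be a neat 3-ball or 3-sphere. Suppose that the frontier of a tubular neighborhood of $\Delta$ is part of a system $\mathcal B$ which meets $F$ simply. Then $\Delta$ is not essential.
\end{enumerate}
\end{prop}

\begin{proof}
Every translate of $\mu_1$ is null-homotopic in $\Int M$. So (1) follows from Lemma \ref{cancel} with $K=1$ and $V=\Int M$. For (2) and (3) we compute a twisted homology group of $N\setminus F$ in two ways.

\medskip
\noindent \textit{The coefficients.} Write $H_1(M)$ multiplicatively, with basis $t_j=[\tau_j]$. In the ring $R=\Q[t_1^{\pm1},\dots,t_b^{\pm1}]$, set
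\[
\delta=1-(-2)^r\prod_{j=1}^b(t_j-1).
\]
We have $\delta=(1+q)-qt_1$, where $q=(-2)^r\prod_{j\geq2}(t_j-1)$. The elements $q$ and $1+q$ are nonzero, coprime and independent of $t_1$, so $\delta$ is irreducible. Let $\Lambda$ be the localization of $R$ at the prime ideal $(\delta)$. It is a discrete valuation ring, and in particular a principal ideal domain.

The Newton polytope of $\delta$ is the cube $[0,1]^b$. Newton polytopes add under multiplication, so every nonzero multiple of $\delta$ in $R$ has a $b$-dimensional Newton polytope. If $A\leq H_1(M)$ has rank less than $b$, then no nonzero element of $\Q[A]$ is such a multiple. Therefore
\begin{equation}\label{field}
\text{if }\operatorname{rank}A<b,\text{ then }\Lambda\text{ contains the fraction field }\Q(A)\text{ of }\Q[A].
\end{equation}

Since $H^2(M;\Z/2)=0$, the mod 2 Thom class of $F$ in $H^2(M,M\setminus F;\Z/2)$ comes from $H^1(M\setminus F;\Z/2)$. That is, there is a homomorphism $\varepsilon:\pi_1(M\setminus F)\to\{\pm1\}$ which sends every meridian of $F$ to $-1$. After multiplying it by a character of $H_1(M)$, we may assume that $\varepsilon(\tau_j)=1$ for all $j$. Define
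\[
\varphi:\pi_1(M\setminus F)\to\Lambda^\times,\qquad \varphi(x)=\varepsilon(x)\,[x],
\]
where $[x]$ is the class of $x$ in $H_1(M)$. Then $\varphi(\mu_i)=-1$ and $\varphi(\tau_j)=t_j$.

\medskip
\noindent \textit{The computation from the surgery description.} Join the basepoint to each of its translates by a path in $U$ missing the balls. By van Kampen's theorem, a presentation of $\pi_1(N\setminus F)$ is obtained from one of $\pi_1(M\setminus F)$ by adding, for each $1\leq i\leq m$ and $g\in G$, a generator $a_{i,g}$ and a relator
\[
w_{i,g}=a_{i,g}^{-1}\,[h_{1,g},[h_{2,g},\dots,[h_{s,g},a_{i,g}]\dots]].
\]
Here $h_{j,g}\in\pi_1(M\setminus F)$ is the class of $gh_j$, and $h_{j,1}=h_j$. Each $a_{i,g}$ becomes a commutator, so $H_1(N\setminus F)=H_1(M\setminus F)$ and $H_1(N)=H_1(M)$. We extend $\varphi$ by $\varphi(a_{i,g})=1$. It still has the form $\varphi(x)=\pm[x]$, with $[x]\in H_1(N)$, and it still sends meridians of $F$ to $-1$.

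We now take Fox derivatives of the new relators and evaluate them under $\varphi$. The relator $w_{i,g}$ is a product of conjugates of $a_{i,g}^{\pm1}$, and $\varphi(a_{i,g})=1$. So its derivative with respect to every other generator vanishes. Let $d$ denote the derivative with respect to $a_{i,g}$. If $h\in\pi_1(M\setminus F)$ and $\varphi(v)=1$, then $d[h,v]=(\varphi(h)-1)\,dv$. Hence
\[
dw_{i,g}=-1+\prod_{j=1}^s\bigl(\varphi(h_{j,g})-1\bigr),
\]
which equals $-\delta$ when $g=1$. The 1-cell $a_{i,g}$ has twisted boundary $\varphi(a_{i,g})-1=0$. So the twisted chain complex of the new presentation is the direct sum of the old one and one complex $\Lambda\to\Lambda$, in degrees 2 and 1, for each pair $(i,g)$. Taking the pairs with $g=1$, we find that
\begin{equation}\label{torsion}
H_1(N\setminus F;\Lambda)\text{ has }(\Lambda/\delta)^m\text{ as a direct summand.}
\end{equation}
If $\pi_1(N\setminus F)$ has $k$ generators, then $H_1(N\setminus F;\Lambda)$ is a subquotient of $\Lambda^k$, so it is generated by $k$ elements. As $\Lambda/\delta$ is a field, \eqref{torsion} forces $k\geq m$. This proves (2).

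\medskip
\noindent \textit{The computation from $\mathcal B$.} Suppose that $\Delta$ is essential. Let $P$ be any piece of $N$ cut along $\mathcal B$, and let $A$ be the image of $H_1(P)$ in $H_1(N)$. We claim that $\operatorname{rank}A<b$. If $P$ lies in the tubular neighborhood of $\Delta$, then $A$ is trivial. Otherwise $P$ misses $\Delta$. If $\Delta$ is nonseparating, then $A$ lies in the kernel of the nonzero integral class dual to $\Delta$. If $\Delta$ separates, the fundamental groups of its two sides are nontrivial complementary free factors of $\pi_1N$, which is free of rank $b$ by (1). Each has rank less than $b$, and the claim follows.

On $P\setminus F$ the homomorphism $\varphi$ takes values in $\pm A$. By \eqref{field},
\[
H_1(P\setminus F;\Lambda)\cong H_1(P\setminus F;\Q(A))\otimes_{\Q(A)}\Lambda,
\]
and this is a free $\Lambda$-module.

Next let $D$ be a component of $\mathcal B$. If $D$ misses $F$, then $H_1(D;\Lambda)=0$ and $H_0(D;\Lambda)=\Lambda$. Otherwise $D\setminus F$ is homotopy equivalent to the exterior of a knot in $S^3$, and $\varphi$ restricts to the character sending its meridian to $-1$. The Alexander polynomial of a knot does not vanish at $-1$, so $H_1(D\setminus F;\Lambda)=H_0(D\setminus F;\Lambda)=0$.

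The Mayer--Vietoris sequence for the decomposition of $N\setminus F$ along $\mathcal B$ now gives an exact sequence
\[
0\longrightarrow\bigoplus_P H_1(P\setminus F;\Lambda)\longrightarrow H_1(N\setminus F;\Lambda)\longrightarrow\bigoplus_D H_0(D\setminus F;\Lambda).
\]
Both direct sums are free, so $H_1(N\setminus F;\Lambda)$ is torsion-free. This contradicts \eqref{torsion} and proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An element whose fixed set has a 2-dimensional component rotates the normal planes of that component. A suitable power of it generates a subgroup $C$ of prime order which does the same. Let $F\neq\emptyset$ be the union of the 2-dimensional components of the fixed set of $C$. Let $U$ be the complement in $\Int M$ of the singular set of $G$. By general position, $U$ is connected and contains a based meridian $\mu$ of $F$ and loops $\tau_1,\dots,\tau_b$ representing a basis of $H_1(M)$.

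Apply Proposition \ref{key} to $\mathbf h=(\mu,\tau_1,\dots,\tau_b)$ and $N=M(\mathbf h,m)$. Transporting the action on $N$ by the diffeomorphism in part (1) gives an action $\rho_m$ on $M$ which agrees with $\rho$ near $\partial M$. A 3-ball or 3-sphere in $N$ which is equivariant for $G$ is equivariant for $C$. By Lemma \ref{position}(1) and Proposition \ref{key}(3), it is not essential.

Finally, given an action of $G$ on $M$ and a subgroup of prime order, remove from $M$ the 2-dimensional components of the fixed set of that subgroup, and take the minimal number of generators of the fundamental group. The maximum over all subgroups of prime order is finite and is an invariant of equivalence. For $\rho_m$ it is at least $m$, by Proposition \ref{key}(2). So the actions $\rho_m$ lie in infinitely many equivalence classes.
\end{proof}

\section{Proofs of Theorems \ref{brunnian} and \ref{unlink}}

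\begin{proof}[Proof of Theorem \ref{brunnian}]
List all subgroups of prime order in $G$ as $C_1,\dots,C_r$. Let $C_i$ act faithfully on $B^4\subset\CC^2$ by rotating the first coordinate. Start with the disjoint union of 4-balls
\[
(G\times B^4)\ \sqcup\ \bigsqcup_{i=1}^r (G\times_{C_i}B^4).
\]
Attach free orbits of 1-handles, respecting orientations and away from the singular set, until the result $M$ is connected and has first Betti number $b\geq1$. Then $M$ is a 1-handlebody on which $G$, and hence each of its subgroups, is linearly parted. The singular set $F$ is a disjoint union of disks. Among them is a disk $F_i$ whose points have stabilizer $C_i$, for each $i$.

Let $U=\Int M\setminus F$, let $\mu_i$ be a based meridian of $F_i$, and choose loops $\tau_1,\dots,\tau_b$ in $U$ representing a basis of $H_1(M)$. Put $N=M(\mathbf h,1)$ with $\mathbf h=(\mu_1,\dots,\mu_r,\tau_1,\dots,\tau_b)$. By Proposition \ref{key}(1), $N$ is a 1-handlebody.

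Suppose that $K$ contains every $C_i$. Then the singular set of $K$ in $N$ is $F$, and all point stabilizers are cyclic. By Lemma \ref{position}(2) and Proposition \ref{key}(3), no $K$-equivariant 3-ball in $N$ is essential. So the action of $K$ is not parted.

Suppose instead that some subgroup $C$ of prime order is not contained in $K$, so that $C\cap K=1$. Let $V$ be the complement in $\Int M$ of the singular set of $K$. Given $g\in G$, choose $i$ with $gC_ig^{-1}=C$. The points of $gF_i$ have stabilizer $C$, so the interior of this disk lies in $V$, and its meridian $g\mu_i$ is null-homotopic in $V$. By Lemma \ref{cancel}, $N$ is $K$-equivariantly diffeomorphic to $M$. So the action of $K$ is linearly parted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unlink}]
Let $G=\langle T\rangle$, and let $S$ be the fixed 2-sphere. Near a point of $S$, choose coordinates $\CC\times\R^2$ in which $T$ rotates the first factor. Take $b$ disjoint round 3-balls in $\CC\times\R\times0$ centered on $0\times\R\times0$. Their boundaries form an unlink $L_0$ with invariant components. Let $M$ be the complement of an invariant open tubular neighborhood of $L_0$. Then $\pi_1M$ is free of rank $b$, and $H^2(M;\Z/2)=0$ by Alexander duality.

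Put $F=S\cap M$ and $U=\Int M\setminus F$. Let $\mu$ be a based meridian of $F$. Let $\tau_1,\dots,\tau_b$ be based meridians of the components of $L_0$ which lie in $U$ and whose meridian disks miss $S$. Set $\mathbf h=(\mu,\tau_1,\dots,\tau_b)$. The $G$-manifold $S^4(\mathbf h,1)$ contains $L_0$, with exterior $M(\mathbf h,1)$. Apply Lemma \ref{position}(1) to a subgroup of prime order. By Proposition \ref{key}(3), this exterior contains no essential equivariant 3-ball or 3-sphere.

We now use Lemma \ref{cancel} twice. Every translate of $\mu$ is null-homotopic in $\Int M$. Taking $K=1$ and $V=\Int M$ shows that the pair $(S^4(\mathbf h,1),L_0)$ is diffeomorphic to $(S^4,L_0)$. Every translate of $\tau_1$ is null-homotopic in $S^4\setminus S$. Taking $K=G$ and $V=S^4\setminus S$ gives an equivariant diffeomorphism $f:S^4(\mathbf h,1)\to S^4$, where the target carries the rotation $T$. Thus $L=f(L_0)$ is an unlink with invariant components, and its exterior is equivariantly diffeomorphic to $M(\mathbf h,1)$.

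By uniqueness of invariant tubular neighborhoods, we may form this exterior using an arbitrarily thin neighborhood of $L$. For $b=1$, an invariant 3-ball bounded by $L$ would then restrict to an invariant nonseparating 3-ball in the exterior. For $b=2$, an equivariant 3-sphere separating the components would lie in the exterior and be essential there. Both have been ruled out.
\end{proof}

\end{document}
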